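\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[The threshold for majority edge colourings from lists]{On the minimum degree threshold for majority edge colourings from lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the minimum degree required for majority edge colourings from lists when colours have arbitrary tolerances. Suppose each colour $c$ has a tolerance $\alpha(c)\in(0,1)$, and each edge of a simple graph has a list of at most $\ell$ colours whose tolerances add up to at least $1+\varepsilon$. We seek a colouring from these lists which uses each colour $c$ at most $\alpha(c)d(v)$ times at each vertex $v$. Set $D=\ell/\varepsilon$. P\k{e}ka{\l}a and Przyby{\l}o showed that minimum degree about $2D$ suffices for equal tolerances and about $2D^2$ in general, and they conjectured a general bound of order $D$. We prove that $D+O(D^{1-\gamma})$ suffices, where $\gamma>0$ and the implicit constant are absolute, whereas no positive integer below $D$ does. The upper bound also admits tolerances depending on the vertex. For regular graphs and $\varepsilon$ small in terms of $\ell$, we show that the threshold is exactly $\lceil D\rceil$.
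\end{abstract}

\maketitle

\section{Introduction}

Majority colourings limit the share of a single colour around each vertex. Their vertex version originates in a theorem of Lov\'asz~\cite{Lov}, and their edge version was introduced by Bock, Kalinowski, Pardey, Pil\'sniak, Rautenbach and Wo\'zniak~\cite{Bock}. All graphs below are finite and simple, and $C$ is a finite set of colours. For a graph $G=(V,E)$, a vertex $v$ and $F\subseteq E$, let $F(v)$ consist of the edges of $F$ at $v$, and let $d_F(v)=|F(v)|$ and $d(v)=d_E(v)$. The classes of an edge colouring are denoted by $E_c$, $c\in C$. The colouring is a \emph{$1/k$-majority edge colouring} if $d_{E_c}(v)\le d(v)/k$ for all $v$ and $c$.

The argument in~\cite{Bock} provides such a colouring with $k+1$ colours once the minimum degree is of order $k^3\log k$. P\k{e}ka{\l}a and Przyby{\l}o~\cite{PP1} lowered this requirement to $\frac74k^2+\frac12k$ and conjectured that $k^2$ is the right value. They later obtained a quadratic bound for lists.

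\begin{theorem}[\cite{PP2}]\label{ThOld1}
Let $k\ge2$. Minimum degree at least $2k^2-2k$ guarantees a $1/k$-majority edge colouring from any lists of size $k+1$.
\end{theorem}

This is an instance of a general problem posed in~\cite{PP2}. Fix a \emph{tolerance function} $\alpha:C\to(0,1)$. A list assignment $L:E\to2^C$ is \emph{$\varepsilon$-excessive} if $\sum_{c\in L(e)}\alpha(c)\ge1+\varepsilon$ for each edge $e$. An \emph{$\alpha$-majority $L$-colouring} is a colouring from these lists with $d_{E_c}(v)\le\alpha(c)d(v)$ for all $v$ and $c$. For an integer $\ell\ge2$ and $0<\varepsilon<\ell-1$, let $\delta^*(\ell,\varepsilon)$ be the least positive integer such that every graph of at least this minimum degree has an $\alpha$-majority $L$-colouring, for every $\alpha$ and every $\varepsilon$-excessive $L$ with lists of size at most $\ell$. (There are no such lists if $\varepsilon\ge\ell-1$.)

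Theorem~\ref{ThOld1} deals with $\ell=k+1$, $\varepsilon=1/k$ and equal tolerances. Its proof gives the bound $(2\ell-2)/\varepsilon$ whenever all tolerances are equal~\cite{PP2}. The bounds obtained without this assumption are much larger.

\begin{theorem}[\cite{PP2}]\label{ThOld2}
We have $\delta^*(\ell,\varepsilon)\le2\lceil\ell/\varepsilon\rceil^2-2\lceil\ell/\varepsilon\rceil$. If $\varepsilon\le0.9$ and all tolerances are at least $a$, then minimum degree at least $\lceil626a^{-1}\varepsilon^{-2}\ln(1/(a\varepsilon))\rceil$ suffices for $\varepsilon$-excessive lists of any size.
\end{theorem}

The same paper gives a bound of order $\ell\varepsilon^{-2}\ln(\ell/\varepsilon)$ when all lists carry the same multiset of tolerances. It closes with the following conjectures, which are also posed there without lists.

\begin{conjecture}[\cite{PP2}]\label{Conj}
We have $\delta^*(\ell,\varepsilon)=O(\ell\varepsilon^{-1})$. If all tolerances are at least $a$, then minimum degree $O(a^{-1}\varepsilon^{-1})$ suffices for $\varepsilon$-excessive lists of any size.
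\end{conjecture}

The second assertion must be read with $\varepsilon$ bounded, since a colour of tolerance $a$ cannot be used at a vertex of degree below $1/a$.

Our main result, Theorem~\ref{ThMain}, together with Observation~\ref{ObsLower}, gives
\begin{equation}\label{EqMain}
\left\lceil\frac{\ell}{\varepsilon}\right\rceil\le\delta^*(\ell,\varepsilon)\le\frac{\ell}{\varepsilon}+O\left(\Big(\frac{\ell}{\varepsilon}\Big)^{1-\gamma}\right)
\end{equation}
for all admissible $\ell$ and $\varepsilon$, where $\gamma>0$ and the implicit constant are absolute. This confirms Conjecture~\ref{Conj} and identifies the leading constant of $\delta^*$, however $\ell/\varepsilon$ tends to infinity. In particular, the bound in Theorem~\ref{ThOld1} can be asymptotically halved even if the $k+1$ colours of a list have arbitrary tolerances with sum $1+1/k$. Our constants are not explicit, so this gives no improvement of Theorem~\ref{ThOld1} for small $k$.

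The difficulty in~\eqref{EqMain} lies in the constant $1$. The order of magnitude follows from any rounding of fractional colourings with bounded additive error, such as that of Beck and Fiala~\cite{BF}. For partitions of bipartite graphs in prescribed proportions $\beta(c)$, without lists, such roundings were studied by Correa and Goemans~\cite{CG}, and Feige and Singh~\cite{FS} proved the upper bound $\lceil\beta(c)d(v)\rceil+1$. An error of this size costs up to two edges per colour and corresponds to minimum degree $2\ell/\varepsilon$. We can afford only $1+o(1)$ edges per colour, even for colours which appear very many times at a vertex. This is impossible in multigraphs, see Section~\ref{SecEnd}.

In the next section we state our results and prove the lower bound. Section~\ref{SecFrac} introduces fractional colourings and a rounding lemma, which rests on the recent solution of the Koml\'os conjecture~\cite{GFL,KL}. Short and long lists are treated in Sections~\ref{SecShort} and~\ref{SecLong}, the latter with the help of a matching theorem of Delcourt and Postle~\cite{DP}. The two cases are combined in Section~\ref{SecGen}, and the last section discusses what remains open.

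\section{The general model and its limits}

We work in a wider model, also considered in~\cite{PP2}. Given $\tau:V\times C\to(0,1)$, a \emph{$\tau$-majority $L$-colouring} is a colouring from the lists with $d_{E_c}(v)\le\tau(v,c)d(v)$ for all $v$ and $c$. It is shown in~\cite{PP2} that requiring an excess separately at the two ends of each edge does not guarantee such a colouring. We call $L$ \emph{$\varepsilon$-excessive for $\tau$} if
\[
\sum_{c\in L(uv)}\min\{\tau(u,c),\tau(v,c)\}\ge1+\varepsilon\qquad\text{for every }uv\in E.
\]
For $\tau(v,c)=\alpha(c)$ this is the previous definition.

\begin{theorem}\label{ThMain}
There are absolute constants $\gamma\in(0,1)$ and $B>0$ such that the following holds. Let $\ell\ge2$ be an integer, $0<\varepsilon<\ell-1$ and $D=\ell/\varepsilon$. Let $G$ have minimum degree at least $D+BD^{1-\gamma}$, and let $L$ be $\varepsilon$-excessive for $\tau$, with lists of size at most $\ell$. Then $G$ has a $\tau$-majority $L$-colouring.
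\end{theorem}

For regular graphs and short lists the error term disappears.

\begin{theorem}\label{ThReg}
There is an absolute constant $\delta_0$ such that the following holds. Let $G$ be $d$-regular with $d\ge\max\{\ell/\varepsilon,\ell^{200},\delta_0\}$, and let $L$ be $\varepsilon$-excessive for $\tau$, with lists of size at most $\ell$. Then $G$ has a $\tau$-majority $L$-colouring.
\end{theorem}

The term $\ell/\varepsilon$ is necessary in both theorems, even when all lists are the same.

\begin{observation}\label{ObsLower}
Let $\ell\ge2$ and $0<\varepsilon<\ell-1$. For every positive integer $d<\ell/\varepsilon$ there are a $d$-regular graph and tolerances $\alpha(1),\dots,\alpha(\ell)\in(0,1)$ with sum $1+\varepsilon$ for which no $\alpha$-majority colouring with the colours $1,\dots,\ell$ exists.
\end{observation}

\begin{proof}
For $d=1$ take a single edge and equal tolerances. Let $d\ge2$ and $\sigma=d\varepsilon/\ell\in(0,1)$. Set
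\[
\alpha(1)=\frac{1+\sigma}{d},\qquad\alpha(2)=\frac{d-1+\sigma}{d},\qquad\alpha(c)=\frac{\sigma}{d}\quad(3\le c\le\ell).
\]
These numbers have sum $1+\varepsilon$. At a vertex of degree $d$, colour $1$ may be used once, colour $2$ may be used $d-1$ times, and no other colour may be used. Hence colour $1$ must form a perfect matching.

It remains to recall the standard $d$-regular graphs with no perfect matching. For even $d$ take $K_{d+1}$. For odd $d$, delete from $K_{d+2}$ a path with two edges and a perfect matching of the other $d-1$ vertices. Take $d$ copies of the result and join a new vertex to the vertex of degree $d-1$ in each copy. Removing the new vertex leaves $d\ge3$ odd components.
\end{proof}

\section{Fractional colourings and their roundings}\label{SecFrac}

We begin with the vertex splitting used in~\cite{Bock,PP1,PP2}.

\begin{observation}\label{ObsSplit}
Fix $\ell$, $\varepsilon$ and a positive integer $\delta$. If the conclusion of Theorem~\ref{ThMain} holds for all graphs with degrees in $[\delta,2\delta]$, then it holds for all graphs with minimum degree at least $\delta$.
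\end{observation}

\begin{proof}
Partition each $E(v)$ into sets with sizes in $[\delta,2\delta]$, and attach each set to its own copy of $v$. Edges keep their lists and copies inherit the tolerances of $v$. The new graph is simple. Adding up the inequalities for the copies of $v$ gives the required inequality for $v$.
\end{proof}

For $r\in\mathbb R^C$ and $M\subseteq C$ write $r(M)=\sum_{c\in M}r(c)$, and let $r|_M$ be $r$ with its entries outside $M$ replaced by zeros. The unit vector of a colour $c$ is $\mathbf 1_c$. A \emph{fractional colouring} $x$ assigns to each edge $e$ a probability distribution $x_e$ on $C$. Its \emph{width} is the largest size of the support of any $x_e$. For a vertex $v$ we set
\[
x_v=\sum_{e\in E(v)}x_e,\qquad\beta_v(c)=\max_{e\in E(v)}x_e(c),
\]
so $x_v(c)\le\beta_v(c)d(v)$. The first notation is used for other fractional colourings as well, while $\beta$ always refers to the one named $x$. A \emph{rounding} of $x$ is a colouring $\omega:E\to C$ with $x_e(\omega(e))>0$ for all $e$. Our aim is a rounding in which $d_{E_c}(v)$ exceeds $\beta_v(c)d(v)$ by little more than $1$.

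We use the following theorem of Guo, Fang and Lu, which settled the Koml\'os conjecture. Their constant is $3\sqrt{2\pi}<8$. Any absolute constant would serve our purposes, and an elementary proof with a larger one was given by Karingula and Lovett~\cite{KL}.

\begin{theorem}[{\cite[Theorem 1.1]{GFL}}]\label{ThKomlos}
For any vectors $a_1,\dots,a_m\in\mathbb R^n$ of Euclidean norm at most $1$ there are signs $\sigma_i\in\{-1,1\}$ with $\|\sum_i\sigma_ia_i\|_\infty\le8$.
\end{theorem}

The digit-by-digit argument of Lov\'asz, Spencer and Vesztergombi~\cite{LSV} turns it into the form we need.

\begin{lemma}\label{LemRound}
Let $I$ be a finite set, and for $i\in I$ let $p_i$ be a probability distribution on a finite set $O_i$ of outcomes. For $j=1,2,3$ let $s_j>0$, and assign to each $i\in I$ and $o\in O_i$ a vector $a^j_{i,o}\in\mathbb R^{n_j}$ with $\|a^j_{i,o}\|_2\le s_j$. Then there are outcomes $o_i$ with $p_i(o_i)>0$ such that
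\[
\Big\|\sum_{i\in I}\Big(a^j_{i,o_i}-\sum_{o\in O_i}p_i(o)a^j_{i,o}\Big)\Big\|_\infty\le30s_j\qquad(j=1,2,3).
\]
\end{lemma}

\begin{proof}
Concatenate the three vectors $a^j_{i,o}/(\sqrt3s_j)$ into a vector $a_{i,o}$ of norm at most $1$. Since $16\sqrt3<30$, it suffices to achieve error at most $16$ for these vectors.

Suppose all probabilities are multiples of $2^{-h}$, where $h\ge1$. For each $i$, an even number of them are odd multiples. Pair up the corresponding outcomes, and apply Theorem~\ref{ThKomlos} to the vectors $(a_{i,o}-a_{i,o'})/2$ of all pairs. Within each pair transfer probability $2^{-h}$ in the direction given by its sign. All probabilities become nonnegative multiples of $2^{1-h}$, no support grows, and each coordinate of $\sum_{i,o}p_i(o)a_{i,o}$ changes by at most $16\cdot2^{-h}$. Repeating this step makes all probabilities integral, with total error at most $16$.

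In general, approximate the $p_i$ by dyadic distributions with the same supports. As there are finitely many selections of outcomes, one of them works for arbitrarily good approximations.
\end{proof}

In our applications $a^j_{i,o}$ records the contribution of an outcome to a family of linear quantities. The lemma keeps up to three such families close to their expected values.

\section{Short lists}\label{SecShort}

In this section and the next, $\delta$ is a sufficiently large integer,
\[
N=\delta^{1/200},
\]
and $G=(V,E)$ has all degrees in $[\delta,2\delta]$. The lower bound on $\delta$ and all implicit constants are absolute.

We round a fractional colouring of width at most $N$ in two steps. The first makes it almost integral on every edge, at almost no cost at the vertices. To this end each vertex spreads a correction of its rounding errors over its edges, and we arrange that the corrections it receives from its neighbours nearly cancel.

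\begin{lemma}\label{LemNear}
Let $x$ be a fractional colouring of $G$ of width at most $N$. There are a rounding $\omega$ of $x$ and a fractional colouring $x'$, with the support of each $x'_e$ contained in that of $x_e$, such that for all edges $e$, vertices $v$ and colours $c$,
\[
x'_e(c)\le\frac{2N^3}{\delta}\ \text{ if }c\ne\omega(e),\qquad x'_v(c)\le\beta_v(c)d(v)+\frac1{2N}.
\]
\end{lemma}

\begin{proof}
Set
\[
y_e(c)=\min\{x_e(c),N^3/\delta\},\quad q_e=x_e-y_e,\quad M_e=\{c:x_e(c)\ge N^2/\delta\}.
\]
Then $q_e(C)\ge1-N^4/\delta>0$ and
\begin{equation}\label{EqMe}
x_e(M_e)\ge1-N^3/\delta.
\end{equation}
Let $s_v=d(v)\beta_v-x_v$, which is a nonnegative vector. For $e\in E(v)$ choose a probability distribution $\theta_{v,e}$ on $M_e$ such that $s_v(M_e)\theta_{v,e}=s_v|_{M_e}$; it is arbitrary if $s_v(M_e)=0$. Define linear maps $T_{v,e}$ on $\mathbb R^C$ and $P$ on $\mathbb R^{V\times C}$ by
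\[
T_{v,e}\,a=a(M_e)\theta_{v,e}-a|_{M_e},\qquad(Pr)_v=\sum_{u:\,uv\in E}\frac{T_{u,uv}\,r_u}{d(u)},
\]
where $r=(r_u)_{u\in V}$ and $r_u\in\mathbb R^C$. The vector $T_{v,e}\,a$ is supported on $M_e$, has sum zero, and satisfies $\|T_{v,e}\,a\|_1\le2\|a|_{M_e}\|_1$. The image under $P$ of the unit vector of $(u,c)$ thus consists of $d(u)$ blocks of Euclidean norm at most $2/d(u)$. They belong to distinct vertices, as $G$ is simple. Hence this image has Euclidean norm at most $2/\sqrt\delta$.

Apply Lemma~\ref{LemRound} to the distributions $q_f/q_f(C)$, $f\in E$. For $f=uv$, the first vector of an outcome $c$ has the entry $q_f(C)$ at $(u,c)$ and at $(v,c)$, and zeros elsewhere. The second vector is its image under $P$. We obtain colours $\omega(f)$ with $q_f(\omega(f))>0$ such that the errors
\[
r_v=\sum_{f\in E(v)}\big(q_f(C)\mathbf 1_{\omega(f)}-q_f\big)
\]
satisfy
\begin{equation}\label{EqErr}
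\|r\|_\infty\le50,\qquad\|Pr\|_\infty\le120/\sqrt\delta.
\end{equation}
For $e=uv$ let
\[
x'_e=q_e(C)\mathbf 1_{\omega(e)}+y_e+\frac{T_{u,e}\,r_u}{d(u)}+\frac{T_{v,e}\,r_v}{d(v)}.
\]
The last two terms are supported on $M_e$, where $y_e(c)\ge N^2/\delta$, and together change each entry by at most $200N/\delta$. So $x'$ is a fractional colouring with the required supports, and $x'_e(c)\le2N^3/\delta$ for $c\ne\omega(e)$. Moreover,
\begin{equation}\label{EqLoad}
x'_v=x_v+r_v+\frac1{d(v)}\sum_{e\in E(v)}T_{v,e}\,r_v+(Pr)_v.
\end{equation}

We claim that
\begin{equation}\label{EqSlack}
r_v(M_e)\le s_v(M_e)\qquad\text{for every }e\in E(v).
\end{equation}
Since $r_v(C)=0$, we have
\[
r_v(M_e)=-r_v(C\setminus M_e)\le\sum_{f\in E(v)}q_f(C\setminus M_e).
\]
It is therefore enough to show that $q_f(C\setminus M_e)\le\beta_v(M_e)-x_f(M_e)$ for each $f\in E(v)$. This is clear if the left side is zero. Otherwise $y_f(c)=N^3/\delta$ for some $c\notin M_e$, and~\eqref{EqMe} gives
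\[
q_f(C\setminus M_e)\le1-x_f(M_e)-N^3/\delta\le x_e(M_e)-x_f(M_e).
\]
As $x_e\le\beta_v$, the claim follows.

Fix $v$ and $c$, and let $\varphi$ be the fraction of edges $e\in E(v)$ with $c\notin M_e$. For these edges $(T_{v,e}\,r_v)(c)=0$. For the others, \eqref{EqSlack} yields $(T_{v,e}\,r_v)(c)\le s_v(c)-r_v(c)$. By~\eqref{EqErr} and~\eqref{EqLoad},
\[
x'_v(c)\le\beta_v(c)d(v)+\varphi\big(r_v(c)-s_v(c)\big)+120/\sqrt\delta.
\]
If $r_v(c)\le0$, the middle term is not positive. If $r_v(c)>0$, then $c=\omega(f)$ for some $f\in E(v)$, so $\beta_v(c)>N^3/\delta$. Each edge $e\in E(v)$ with $c\notin M_e$ then contributes at least $(N^3-N^2)/\delta$ to $s_v(c)$, whence $s_v(c)\ge\varphi N^3/2$. The middle term is thus at most $\varphi(50-\varphi N^3/2)\le1250/N^3$. In both cases $x'_v(c)\le\beta_v(c)d(v)+1/(2N)$.
\end{proof}

For the second step we recall three standard tools.

\emph{Hoeffding's inequality}~\cite{Hoe}. A sum of $n$ independent random variables with values in $[0,h]$ deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/(nh^2))$.

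\emph{The Lov\'asz Local Lemma}~\cite{AS}. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $m$ of the others. If $\mathrm e\,p(m+1)\le1$, then with positive probability none of them occurs.

\emph{Total unimodularity}~\cite{Sch}. Let $A$ be the incidence matrix of a digraph or of a bipartite graph. A polytope given by integer lower and upper bounds on the entries of $g$ and of $Ag$ has integral vertices.

In the next proof every vertex decides at random, independently of the others, how many recolourings of each type it wants. We then meet all these requests by a subgraph of an auxiliary bipartite graph.

\begin{lemma}\label{LemFinish}
Let $x$ be a fractional colouring of $G$ of width at most $N$, and let $\omega:E\to C$ satisfy $x_e(c)\le2N^3/\delta$ whenever $c\ne\omega(e)$. Let $b_v(c)$ be integers with $b_v(c)\ge x_v(c)+1/(2N)$. Then $x$ has a rounding with $d_{E_c}(v)\le b_v(c)$ for all $v$ and $c$.
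\end{lemma}

\begin{proof}
Note that $\omega$ is a rounding of $x$, since $x_e(\omega(e))\ge1-2N^4/\delta$. A \emph{move} is a pair $o=(e,c)$ with $c\ne\omega(e)$ and with positive \emph{weight} $w_o=x_e(c)$. Executing it changes the colour of $e$ from $\omega(e)$ to $c$. The moves at a vertex, that is, on its incident edges, have total weight at most $4N^4$. Vertices with no moves already satisfy the assertion and are ignored below.

\smallskip
\emph{Types.} Fix a vertex $v$. Let $m(c)$ be $b_v(c)$ minus the number of edges at $v$ coloured $c$ by $\omega$. Let $w^+(c)$ and $w^-(c)$ be the total weights of the moves at $v$ to and from the colour $c$. The assumption on $b$ says that
\begin{equation}\label{EqNet}
w^+(c)-w^-(c)\le m(c)-\frac1{2N}.
\end{equation}
Call $c$ \emph{critical} if $w^+(c)>1/4$ or $m(c)\le0$. In the latter case $w^-(c)\ge1/(2N)$, so there are $O(N^5)$ critical colours. Partition the other colours into \emph{groups}, starting from singletons and merging two groups with $w^+\le1/4$ as long as possible. This gives $O(N^4)$ groups, each with $w^+\le1/2$. Put $m(i)=1$ for every group $i$.

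Consider a digraph whose nodes are the critical colours, the groups and an extra node $*$. The \emph{type at $v$} of a move $(e,c)$ is an arc of this digraph. Its tail is $\omega(e)$ if that colour is critical, and $*$ otherwise. Its head is $c$ if $c$ is critical, and the group of $c$ otherwise. At most $N^{11}$ types occur at $v$. For each of them let $\mu_t>0$ be the total weight of the moves of type $t$.

For a vector $g$ indexed by these types, let $\partial g(i)$ be its sum over the arcs entering $i$ minus its sum over the arcs leaving $i$. Call $g$ \emph{admissible} if $\partial g(i)\le m(i)$ for all $i\ne*$. If we execute moves on distinct edges and the vector counting their types at $v$ is admissible, then all bounds $b_v(c)$ are respected. Indeed, a critical colour $c$ has net gain $\partial g(c)\le m(c)$, and any other colour $c$ gains at most $1\le m(c)$ edges. By~\eqref{EqNet} and the choice of groups, $\partial\mu(i)\le m(i)-1/(2N)$ for all $i\ne*$.

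\smallskip
\emph{Random requests.} Set $\lambda=N^{-12}/8$ and $\bar\mu_t=\max\{\mu_t-\lambda,0\}$. Then $\partial\bar\mu(i)\le m(i)-1/(4N)$ for $i\ne*$. By total unimodularity, $\bar\mu$ is the mean of a random integer vector $g$ for which every $g_t$ and every $\partial g(i)$ is the floor or the ceiling of its own mean. Thus $g$ is always admissible, and for each $i\ne*$ we have $\partial g(i)\le m(i)-1$ with probability at least $1/(4N)$.

Independently of $g$, pick one type at $v$ uniformly at random. Declare it \emph{flexible} if its head $i$ satisfies $\partial g(i)\le m(i)-1$. No other type at $v$ is flexible. Let $\xi_t$ be the indicator of $t$ being flexible. Then both $g$ and $g+\xi$ are admissible, and $\mathbf E\,\xi_t\ge2\lambda$ for every $t$. Define
\[
h_t=g_t+\frac{\mu_t-\bar\mu_t}{\mathbf E\,\xi_t}\,\xi_t.
\]
We have
\begin{equation}\label{EqH}
\mathbf E\,h_t=\mu_t,\qquad g_t\le h_t\le g_t+\frac{\xi_t}{2},\qquad\frac{h_t}{\mu_t}\le\frac2\lambda.
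\end{equation}
To see the last inequality, note that $\mu_t\le\lambda$ implies $g_t=0$ and $h_t/\mu_t\le1/(2\lambda)$, while for $\mu_t>\lambda$ we may use $h_t\le\mu_t+3/2$.

\smallskip
\emph{An auxiliary bipartite graph.} Make the above choices independently at all vertices, and regard types at different vertices as different. Independently of this and of each other, let every vertex choose one of two sides uniformly, and let every edge activate at most one of its moves, each with probability $1/N$. Let $H$ be the graph whose vertices are all the types, and whose edges are the activated moves on edges of $G$ with ends on different sides. A move joins its two types. Clearly $H$ is bipartite.

For $o\in E(H)$ put $y_o=2Nw_o$. For a type $t$ at a vertex $v$ define
\[
X_t=\sum_{o=tt'\in E(H)}y_o\frac{h_{t'}}{\mu_{t'}},\qquad Y_t=\sum_{o=tt'\in E(H)}y_o\xi_{t'}.
\]
Condition on the side of $v$. Then $\mathbf E\,X_t=\mu_t$ and $\mathbf E\,Y_t\ge2\lambda\mu_t$. In either sum, the contribution of an edge $uv$ of $G$ lies in $[0,64N^{16}/\delta]$ and depends only on the choices at $u$ and on $uv$. These contributions are independent, as $G$ is simple. By Hoeffding's inequality, each sum deviates from its mean by more than $\delta^{-1/4}=N^{-50}$ with probability at most $2\exp(-\Omega(\delta^{1/2}N^{-32}))$.

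The probability that this happens for some type at $v$ is therefore at most $\exp(-\delta^{1/3})$. This event is mutually independent of the corresponding events for vertices at distance at least $3$ from $v$, hence of all but at most $4\delta^2$ others. By the Local Lemma we may fix all choices so that, for every type $t$,
\begin{equation}\label{EqXY}
|X_t-\mu_t|\le N^{-50},\qquad Y_t\ge2\lambda\mu_t-N^{-50}.
\end{equation}

\smallskip
\emph{Meeting the requests.} Let $\zeta=2N^{-50}/\lambda=16N^{-38}$. Give each edge $o=tt'$ of $H$ the value
\[
(1-\zeta)\,y_o\frac{h_th_{t'}}{\mu_t\mu_{t'}}.
\]
The sum of the values at $t$ is $Z_t=(1-\zeta)X_th_t/\mu_t$. It is zero if $h_t=0$, and by~\eqref{EqH} and~\eqref{EqXY},
\[
(1-\zeta)(h_t-\zeta)\le Z_t\le(1-\zeta)(h_t+\zeta).
\]
If $t$ is not flexible, then $h_t=g_t$ is a nonnegative integer, so $Z_t\le g_t$. If $t$ is flexible, then $Z_t\le g_t+1/2+\zeta$. In both cases the deficit $\sigma_t=\max\{g_t-Z_t,0\}$ is at most $\zeta(g_t+1)=O(N^{-34})$.

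Suppose $\sigma_t>0$. Then $g_t\ge1$, so $\mu_t>\lambda$, and~\eqref{EqXY} gives $Y_t\ge\lambda^2$. For every such $t$, increase the value of each edge $o=tt'$ by
\[
\sigma_ty_o\xi_{t'}/Y_t=O(N^{-10})\,y_o.
\]
The increases made for $t$ fill exactly the deficit of $t$, and otherwise affect only flexible types. The numbers $y_o$ at any one type add up to at most $8N^5$, so a flexible type receives $O(N^{-5})$ from the increases made for other types. Now the sum at every $t$ lies in $[g_t,g_t+\xi_t]$. All values are nonnegative and $O(N^{28}/\delta)$, hence less than $1$.

By total unimodularity, $H$ has a spanning subgraph in which every $t$ has degree in $[g_t,g_t+\xi_t]$. Execute the moves of this subgraph. They lie on distinct edges of $G$. Since each vertex has at most one flexible type, the vector counting their types there is $g$ or $g+\xi$, and so it is admissible.
\end{proof}

Applying Lemma~\ref{LemFinish} to the output of Lemma~\ref{LemNear} gives the result for short lists.

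\begin{corollary}\label{CorShort}
Every fractional colouring $x$ of $G$ of width at most $N$ has a rounding with $d_{E_c}(v)\le\lceil\beta_v(c)d(v)+1/N\rceil$ for all $v$ and $c$.
\end{corollary}

\section{Long lists}\label{SecLong}

We shall use the following special case of a theorem of Delcourt and Postle, in which there are no forbidden submatchings. Their theorem extends Kahn's work on list edge colourings~\cite{Kahn}.

\begin{theorem}[{\cite[Theorem 1.16]{DP}}]\label{ThDP}
There is $\kappa>0$ such that the following holds for all sufficiently large $Q$. Consider a $3$-uniform hypergraph, with repeated edges allowed, whose vertex set is the disjoint union of $U$ and $W$ and each of whose edges has exactly one vertex in $U$. Suppose the degrees in $U$ are at least $(1+Q^{-\kappa})Q$, the degrees in $W$ are at most $Q$, and any two vertices lie in at most $Q^{2/3}$ common edges. Then some matching covers $U$.
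\end{theorem}

Decreasing $\kappa$ preserves the statement, so we assume $\kappa\le1/2$. Set
\[
Q=\lfloor N\rfloor,\qquad\gamma=\kappa/400,\qquad\eta=\delta^{-\gamma}=N^{-\kappa/2}.
\]
Thus $\eta\ge N^{-1/4}$ and $Q^{-\kappa}=o(\eta)$. We translate Theorem~\ref{ThDP} to colourings by a weighted form of an encoding used in~\cite{DP}.

\begin{lemma}\label{LemNibble}
Let $z$ be a fractional colouring of a graph with arbitrary degrees, and let $b_v(c)$ be positive integers. Suppose that for every vertex $v$, edge $e$ at $v$ and colour $c$,
\[
z_v(c)\le(1-3Q^{-\kappa})b_v(c),\qquad z_e(c)\le Q^{-1/2}b_v(c).
\]
Then $z$ has a rounding with $d_{E_c}(v)\le b_v(c)$ for all $v$ and $c$.
\end{lemma}

\begin{proof}
Let $U$ be the edge set of the graph and $W=\{(v,c,i):1\le i\le b_v(c)\}$. For each edge $e=uv$, consider the distribution which gives the triple $\{e,(u,c,i),(v,c,j)\}$ probability $z_e(c)/(b_u(c)b_v(c))$. Take $R=\lceil(1+Q^{-\kappa})Q\rceil$ copies of each distribution. Apply Lemma~\ref{LemRound}, assigning to a triple the indicator vector of its three elements and its three pairs.

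The selected triples form a hypergraph in which every element of $U$ has degree $R$. The degree of $(v,c,i)$ is at most $Rz_v(c)/b_v(c)+O(1)\le Q$. As the graph is simple, any given pair occurs in triples of at most one edge $e$, and its probability in the distribution of $e$ is at most $Q^{-1/2}$. So it lies in at most $RQ^{-1/2}+O(1)\le Q^{2/3}$ selected triples. The matching from Theorem~\ref{ThDP} gives the required rounding.
\end{proof}

Lemma~\ref{LemNibble} wastes a fraction $3Q^{-\kappa}$ of each $b_v(c)$, which is too much when $\delta$ is much larger than $\ell$. In that case we first colour all but $O(\ell)$ edges at every vertex, and correct the resulting errors on the remaining edges.

\begin{lemma}\label{LemLong}
Let $\ell\ge N$. Every fractional colouring $x$ of $G$ of width at most $\ell$ has a rounding such that, for all $v$ and $c$,
\[
d_{E_c}(v)\le\big\lceil\beta_v(c)d(v)+\eta\big(1+\ell\beta_v(c)\big)\big\rceil.
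\]
\end{lemma}

\begin{proof}
Denote the right side by $b_v(c)$, and let $w_v(c)=1+\ell\beta_v(c)$. If $\ell\ge\delta/400$, then $b_v(c)\ge(1+\eta/800)x_v(c)$, and $x_e(c)\le b_v(c)/\delta$ for $e\in E(v)$. Hence Lemma~\ref{LemNibble} applies directly to $x$. We may thus assume that $\rho=200\ell/\delta$ is less than $1/2$. Note that $200\ell\le\rho d(v)\le400\ell$.

Let $y_e(c)=\min\{x_e(c),200/\delta\}$, so that $y_e(C)\le\rho$. Define probability distributions
\[
p_e=\frac{x_e-y_e}{1-y_e(C)},\qquad z_e=\frac{y_e+(\rho-y_e(C))p_e}{\rho}.
\]
Then $x_e=\rho z_e+(1-\rho)p_e$. Since $p_e(c)\le2x_e(c)$ and $z_e(c)\le1/\ell+p_e(c)$,
\begin{equation}\label{EqSpread}
p_e(c),\ z_e(c)\le2w_v(c)/\ell\qquad\text{for }e\in E(v).
\end{equation}
Let $M_e=\{c:x_e(c)\ge100/\delta\}$. For $c\in M_e$ we have $z_e(c)\ge1/(2\ell)$. Let $\varphi_v(c)$ be the fraction of edges $e\in E(v)$ with $c\notin M_e$.

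\smallskip
\emph{Reserving edges.} There is a set $S\subseteq E$ such that for all $v$ and $c$,
\begin{gather}
d_S(v)=\rho d(v)+O(1)=O(\ell),\label{EqS1}\\
|\{e\in S(v):c\in M_e\}|=(1-\varphi_v(c))\rho d(v)+O(\sqrt\ell),\label{EqS2}\\
\sum_{e\in S(v)}z_e(c)+\sum_{e\in E(v)\setminus S}p_e(c)=x_v(c)+O\big(w_v(c)/\sqrt\ell\big).\label{EqS3}
\end{gather}
Indeed, apply Lemma~\ref{LemRound} with two outcomes per edge, where membership in $S$ has probability $\rho$. An outcome contributes a vector of norm at most $\sqrt2$ to the quantities in~\eqref{EqS1}, and one of norm at most $\sqrt{2\ell}$ to those in~\eqref{EqS2}. After dividing~\eqref{EqS3} by $w_v(c)$, it contributes at most $2\ell$ nonzero entries there, each at most $2/\ell$ by~\eqref{EqSpread}. This vector has norm $O(\ell^{-1/2})$.

\smallskip
\emph{Colouring the other edges.} With $S$ fixed, apply Lemma~\ref{LemRound} to the distributions $p_f$, $f\notin S$. We obtain colours $\omega(f)$ with $p_f(\omega(f))>0$ such that the errors $r_v=\sum_{f\in E(v)\setminus S}(\mathbf 1_{\omega(f)}-p_f)$ satisfy, for all $v$ and $c$,
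\begin{gather}
|r_v(c)|\le50,\label{EqR1}\\
|r_v(M_e)|=O(\sqrt\ell)\qquad\text{for every }e\in S(v),\label{EqR2}\\
\Big|\sum_{u:\,uv\in S,\ c\in M_{uv}}\frac{r_u(c)}{\rho d(u)}\Big|=O(\ell^{-1/2}).\label{EqR3}
\end{gather}
Here an outcome contributes a vector of norm $\sqrt2$ to~\eqref{EqR1}. By~\eqref{EqS1}, each end of the edge being coloured contributes $O(\ell)$ entries equal to $1$ to~\eqref{EqR2}. As $G$ is simple, each end also contributes $O(\ell)$ entries of size at most $1/(200\ell)$ to~\eqref{EqR3}. So the last two norms are $O(\sqrt\ell)$ and $O(\ell^{-1/2})$, as needed.

\smallskip
\emph{Correcting the errors.} For $e=uv\in S$ set
\[
z'_e=z_e-\Big(\frac{r_u}{\rho d(u)}+\frac{r_v}{\rho d(v)}\Big)\Big|_{M_e}.
\]
By~\eqref{EqR1}, each entry in $M_e$ changes by at most $1/(2\ell)$, so $0\le z'_e\le2z_e$. By~\eqref{EqR2}, $z'_e(C)=1+O(\ell^{-1/2})$. Let $n_v(c)$ count the edges of $E(v)\setminus S$ coloured $c$. By~\eqref{EqS2} and~\eqref{EqR1}, the corrections due to $r_v(c)$ on the edges of $S(v)$ add up to $-(1-\varphi_v(c))r_v(c)+O(\ell^{-1/2})$. Together with~\eqref{EqS3} and~\eqref{EqR3}, this gives
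\[
n_v(c)+\sum_{e\in S(v)}z'_e(c)=x_v(c)+\varphi_v(c)r_v(c)+O\big(w_v(c)/\sqrt\ell\big).
\]
We have $x_v(c)+\varphi_v(c)r_v(c)\le\beta_v(c)d(v)$. This is clear if $r_v(c)\le0$. Otherwise $p_f(c)>0$ for some $f\in E(v)$, so $\beta_v(c)>200/\delta$. The edges with $c\notin M_e$ then show that $\beta_v(c)d(v)-x_v(c)\ge100\varphi_v(c)$, and~\eqref{EqR1} applies.

Finally, $z''_e=z'_e/z'_e(C)$ defines a fractional colouring of the graph $(V,S)$. By~\eqref{EqSpread} and~\eqref{EqS1}, $z''_e(c)=O(w_v(c)/\ell)$ for $e\in S(v)$, and $z''_v(c)=O(w_v(c))$. The normalisation thus changes the sum for $v$ and $c$ by $O(w_v(c)/\sqrt\ell)$. Since $\ell^{-1/2}=o(\eta)$, the integers $b'_v(c)=b_v(c)-n_v(c)$ satisfy
\[
b'_v(c)\ge z''_v(c)+\eta w_v(c)/2>0.
\]
Consequently, for $e\in S(v)$,
\[
\frac{z''_v(c)}{b'_v(c)}\le1-\Omega(\eta),\qquad\frac{z''_e(c)}{b'_v(c)}=O\Big(\frac1{\eta\ell}\Big)=O(N^{-3/4}).
\]
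Lemma~\ref{LemNibble}, applied to $z''$ and $b'$, extends $\omega$ to the required rounding of $x$.
\end{proof}

\section{Lists of arbitrary size}\label{SecGen}

Fix an integer $\delta_0$ such that Corollary~\ref{CorShort} and Lemma~\ref{LemLong} hold for all $\delta\ge\delta_0$, and let $\gamma$ be as in Section~\ref{SecLong}.

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Let $B=\delta_0+3$ and $\delta=\max\{\delta_0,\lceil D+2D^{1-\gamma}\rceil\}$. Since $D>1$, we have $\delta\le D+BD^{1-\gamma}$. By Observation~\ref{ObsSplit} we may assume that all degrees of $G$ lie in $[\delta,2\delta]$. As $\eta=\delta^{-\gamma}\le D^{-\gamma}$, we have $\delta\ge(1+2\eta)D$, that is, $\varepsilon\ge(1+2\eta)\ell/\delta$. Put
\[
\tau'(v,c)=\frac{\max\{\tau(v,c)-(1+\eta)/\delta,\,0\}}{1+\eta\ell/\delta}.
\]
For every edge $uv$,
\[
\sum_{c\in L(uv)}\min\{\tau'(u,c),\tau'(v,c)\}\ge\frac{1+\varepsilon-(1+\eta)\ell/\delta}{1+\eta\ell/\delta}\ge1.
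\]
Scaling these minima down gives a fractional colouring $x$, supported on the lists, with $\beta_v(c)\le\tau'(v,c)$.

Round $x$ by Corollary~\ref{CorShort} if $\ell\le N$, and by Lemma~\ref{LemLong} otherwise. Since $1/N\le\eta$, the bound of Lemma~\ref{LemLong} holds in both cases. If $\beta_v(c)=0$, then $c$ is not used at $v$. Otherwise $\tau'(v,c)>0$, and $d(v)\ge\delta$ yields
\begin{align*}
d_{E_c}(v)&\le\beta_v(c)d(v)\Big(1+\frac{\eta\ell}{\delta}\Big)+\eta+1\\
&\le\Big(\tau(v,c)-\frac{1+\eta}{\delta}\Big)d(v)+\eta+1\le\tau(v,c)d(v).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThReg}]
Take $\delta=d$, so that $\ell\le N$. For $e=uv$ and $c\in L(e)$ let $m_e(c)=\lfloor d\min\{\tau(u,c),\tau(v,c)\}\rfloor$. Then
\[
\sum_{c\in L(e)}m_e(c)>(1+\varepsilon)d-\ell\ge d.
\]
This sum is an integer, so it is at least $d+1$. Hence there is a fractional colouring $x$, supported on the lists, with $x_e(c)\le\max\{m_e(c)-1/\ell,0\}/d$. Whenever $\beta_v(c)>0$, we have
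\[
\beta_v(c)d+\frac1N\le\lfloor\tau(v,c)d\rfloor-\frac1\ell+\frac1N\le\lfloor\tau(v,c)d\rfloor.
\]
The rounding from Corollary~\ref{CorShort} is therefore a $\tau$-majority $L$-colouring.
\end{proof}

Theorem~\ref{ThMain} implies the first part of Conjecture~\ref{Conj}. The second part follows from the next corollary.

\begin{corollary}
Let $a\in(0,1)$, $\varepsilon>0$ and $D=\lceil(1+\varepsilon)/a\rceil/\varepsilon$. If all tolerances $\alpha(c)$ are at least $a$, then every graph with minimum degree at least $D+BD^{1-\gamma}$ has an $\alpha$-majority $L$-colouring for every $\varepsilon$-excessive $L$.
\end{corollary}

\begin{proof}
Shorten every list with more than $\ell=\lceil(1+\varepsilon)/a\rceil$ colours to exactly $\ell$ colours. The assignment remains $\varepsilon$-excessive, and Theorem~\ref{ThMain} applies.
\end{proof}

\section{Concluding remarks}\label{SecEnd}

Theorem~\ref{ThMain} fails for multigraphs. Replace each edge of a triangle by $m\ge2$ parallel edges, and take $\ell=3m-1$ colours of tolerance $1/(m+1)$. An $\alpha$-majority colouring would be proper, and so it would need $3m$ colours. Here $\varepsilon=(2m-2)/(m+1)$, and the degree $2m$ equals $(4/3-o(1))\ell/\varepsilon$. We do not know whether $4/3$ is the right constant for multigraphs with arbitrary tolerances.

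For simple graphs we have determined $\delta^*(\ell,\varepsilon)$ only asymptotically. Theorem~\ref{ThReg} and Observation~\ref{ObsLower} give the exact threshold $\lceil\ell/\varepsilon\rceil$ for regular graphs when $\ell/\varepsilon\ge\max\{\ell^{200},\delta_0\}$. This suggests the following question.

\begin{problem}
Is $\delta^*(\ell,\varepsilon)=\lceil\ell/\varepsilon\rceil$ for all $\ell\ge2$ and $0<\varepsilon<\ell-1$?
\end{problem}

A positive answer would prove Vizing's conjecture that the list chromatic index of a graph of maximum degree $\Delta$ is at most $\Delta+1$. Indeed, it is enough to consider $\Delta$-regular graphs with $\Delta\ge2$. Take $\ell=\Delta+1$ and give every colour the tolerance $1/\ell+1/\Delta$. Then $\ell/\varepsilon=\Delta$, and every $\alpha$-majority colouring is proper, since the tolerance is below $2/\Delta$. The case of fixed $\ell$ and small $\varepsilon$ avoids this obstacle, and there only irregular graphs remain to be handled.

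\end{document}
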